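\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\title[Sums of $k$ points and subfields]{Sums of $k$ points in finite fields and the role of subfields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $E\subset\F_q^d$, with $d$ even and $q$ odd, let $\Delta_k(E)$ be the set of values of $v_1^2+\dots+v_d^2$ on sums of $k$ points of $E$. We prove that $|\Delta_k(E)|\ge c_\eps q$ whenever $k\ge3$ and $|E|\ge q^{\frac d2+\frac14+\eps}$. The previous best exponent over arbitrary finite fields was $\frac d2+\frac13$. We also reach the conjectured exponent $\frac d2$ in two cases. Over prime fields, $|E|\ge Cq^{d/2}\log q$ suffices for every $k\ge3$. Over fields of any degree, $|E|\ge q^{\frac d2+\eps}$ suffices once $k$ and the characteristic are large in terms of $\eps$.
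\end{abstract}
\maketitle

\section{Introduction}

Let $q=p^n$ be a power of an odd prime, and put $\|v\|=v_1^2+\dots+v_d^2$ for $v\in\F_q^d$. The $k$-resultant magnitude set of $E\subset\F_q^d$ is
\[
\Delta_k(E)=\{\|x_1+\dots+x_k\|: x_1,\dots,x_k\in E\}.
\]
Covert, Koh and Pi \cite{CKP} asked how large $E$ must be to force $|\Delta_k(E)|\ge cq$. With $x_1-x_2$ in place of the sum, this is the Erd\H os--Falconer distance problem. For that problem the exponent $(d+1)/2$ of Iosevich and Rudnev \cite{IR} is sharp in odd dimensions \cite{HIKR}.

In even dimensions, \cite{CKP} used spherical restriction estimates to get the exponent $\frac{d+1}2-\frac1{6d+2}$ for $k=3$, $d=4,6$ and for $k=4$, $d\ge8$. For $k=3$, $d\ge8$ they obtained $\frac{d+1}2-\frac1{9d-18}+\eps$. See \cite{CKP2,CKP3} for several sets and for sets on varieties.

These exponents have since been overtaken by results on distances. The planar exponent $4/3$ of \cite{CEHIK,BHIPR} was extended to $\frac d2+\frac13$ in all even dimensions by Zhang \cite{Zh} and by Pham, Shen and Xue \cite{PSX}. This is the best exponent we know of for general $q$, for any $k$. Over prime fields, $\frac d2+\frac14$ is known \cite{MPPRS,PSX}. Also over prime fields, Pham, Shen, Tran and Xue \cite{PSTX} found $cp/\log p$ distances when $|E|\ge Cp^{d/2}\log p$, building on Lewko's Szemer\'edi--Trotter theorem \cite{Le} (see also \cite{MX}). The incidence bounds behind the prime field results lose their strength in extension fields.

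It was conjectured in \cite{CKP} that $|E|\ge Cq^{d/2}$ is enough. Some loss is needed, as the grid $\{1,\dots,\lceil\sqrt{Cp}\,\rceil\}^2\subset\F_p^2$ and Landau's theorem on sums of two squares show. We therefore state the conjecture as follows.

\begin{conjecture}\label{conj}
If $d$ is even, $k\ge2$ and $|E|\ge q^{\frac d2+\eps}$, then $|\Delta_k(E)|\ge c_\eps q$.
\end{conjecture}

\subsection{Statement of results}

\begin{theorem}\label{A}
Let $d\ge2$ be even, $k\ge3$ and $E\subset\F_q^d$.

\noindent(1) If $\eps>0$ and $|E|\ge q^{\frac d2+\frac14+\eps}$, then $|\Delta_k(E)|\ge c_\eps q$.

\noindent(2) If $q$ is prime and $|E|\ge Cq^{d/2}\log q$, then $|\Delta_k(E)|\ge cq$.
\end{theorem}

\begin{theorem}\label{B}
There is an absolute constant $C$ with the following property. Let $0<\eps<1/2$, let $p\ge p_0(\eps)$, and let $q$ be any power of $p$. If $d\ge2$ is even, $k\ge\eps^{-C}$ and $E\subset\F_q^d$ has $|E|\ge q^{\frac d2+\eps}$, then $|\Delta_k(E)|\ge c_\eps q$.
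\end{theorem}

The exponent $d/2$ is optimal in both settings. For Theorem \ref{B}, take $\F_p^d\subset\F_{p^2}^d$. For Theorem \ref{A}(2), add a short arithmetic progression in $V^\perp\setminus V$ to a totally isotropic subspace $V$ of dimension $\frac d2-1$.

\begin{remark}
We do not prove Conjecture \ref{conj} in full. We say nothing about $k=2$. For non-prime $q$, when $k$ is small or $p<p_0(\eps)$, we obtain only the exponent $\frac d2+\frac14+\eps$.
\end{remark}

\subsection{Outline of the paper}
Section \ref{S2} reduces the problem to counting points on lines in a plane. Section \ref{S3} starts from Lewko's auxiliary polynomial \cite{Le}. He keeps its degree below $p$, so that its factors are separable. We allow large degree and show that an inseparable factor reveals a subfield. The use of Frobenius here is in the spirit of \cite{SV}, and related questions about additive subgroups of $\F_q^2$ are studied in \cite{CMP}. The theorems are proved in Section \ref{S4}.

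\section{Reduction to the plane and related lemmas}\label{S2}

We write $X\lesssim Y$ or $X=O(Y)$ if $X\le CY$, where $C$ may depend on $\eps$. We always assume that $q$ is large, since the theorems are trivial for bounded $q$. We write $jE$ for the $j$-fold sumset. We shall use two known results.

\begin{proposition}\label{count}
Consider polynomial equations of degree at most $\Delta\ge1$ in $m$ variables over $\F_r$. At most $\Delta^m\tau$ solutions in $\F_r^m$ have the property that the kernel of the Jacobian matrix in $\F_r^m$ has at most $\tau$ elements.
\end{proposition}

Indeed, such solutions lie on components of dimension at most $\log_r\tau$. The degrees of all the components sum to at most $\Delta^m$ \cite{HS}, and a component $Z$ has at most $r^{\dim Z}\deg Z$ rational points \cite{CM}.

\begin{proposition}[Linear Kneser theorem \cite{HLX}]\label{kneser}
Let $T,U$ be nonzero $\F_p$-subspaces of $\F_q$, and let $H$ be the $\F_p$-span of $TU$. Then the field $\F_r=\{c:cH\subset H\}$ satisfies $|T||U|\le r|H|$.
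\end{proposition}

\subsection{Passing to a plane}
The next lemma adapts the extraction theorem of \cite{PSX} to sums.

\begin{lemma}\label{extract}
Let $d=2m$, and let $E_1,E_2,E_3\subset\F_q^d$ each have $q^mM$ elements, where $C\le M\le q$. There is a totally isotropic subspace $V$ of dimension $m-1$ such that, for each $i$ and for more than three quarters of the cosets $c$ of $V^\perp$, the set $E_i\cap c$ meets $\gtrsim qM$ cosets of $V$.
\end{lemma}

\begin{proof}
Assume $m\ge2$ and choose $V$ uniformly at random. By \cite[Section 2]{PSX}, a given nonzero vector lies in $V$ with probability at most $2q^{-m}$. Moreover, the expected number of pairs in $E_i^2$ with difference in $V$ is $O(|E_i|+|E_i|^2/q^{m+1})=O(|E_i|)$. For a nontrivial additive character $\chi$,
\[
\sum_c(|E_i\cap c|-qM)^2=q^{1-m}\sum_{\xi\in V\setminus\{0\}}\Big|\sum_{x\in E_i}\chi(\xi\cdot x)\Big|^2,
\]
and by Plancherel this has expectation at most $2q^{m+1}M$.

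Fix $V$ for which all six quantities are at most seven times their expectations. Of the $q^{m-1}$ cosets $c$, all but a proportion $O(1/M)$ have $|E_i\cap c|\ge qM/2$. All but a tenth contain $O(qM)$ pairs with difference in $V$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

The form $\|\cdot\|$ induces a nondegenerate binary form $\varphi$ on $V^\perp/V\cong\F_q^2$. We can choose one of the good cosets for each $i$ so that the three cosets sum to zero. Hence there are sets $E_i'\subset\F_q^2$ such that
\begin{equation}\label{plane}
|E_i'|\gtrsim qM,\qquad E_1'+E_2'+E_3'\subset\big((E_1+E_2+E_3)\cap V^\perp\big)\bmod V .
\end{equation}

\subsection{Counting collisions}
Let $\varphi$ be a nondegenerate form on $\F_q^2$, and let $\theta^\perp$ be the direction orthogonal to $\theta$. For $E\subset\F_q^2$ and a family $\LL$ of lines, put
\[
\lambda_\theta(E,\LL)=\frac1{|E|}\sum_{\ell\in\LL,\ \ell\parallel\theta}|E\cap\ell|^2 .
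\]
Let $E_1,E_2,E_3\subset\F_q^2$ have $qM$ elements each. Let $\mathcal G\subset E_1\times E_2\times E_3$ contain at least half of the triples, and suppose that $\varphi(x_1+x_2+x_3)\ne0$ on $\mathcal G$. A \emph{collision} is a pair of distinct triples $(x_1,x_2,x_3)$ and $(x_1',x_2,x_3)$ in $\mathcal G$ whose sums have the same value of $\varphi$. Its direction is that of $x_1-x_1'$. This is the count of isosceles triangles familiar from pinned distance problems \cite{MPPRS}.

\begin{lemma}\label{coll}
(1) If there are $O(M(qM)^3)$ collisions, then $|\varphi(E_1+E_2+E_3)|\gtrsim q$.

\noindent(2) Let $\Theta=\Theta^\perp$ be a set of directions. Suppose that for each $i$ there is a family $\LL_i$ such that the lines outside $\LL_i$ have $O(M|E_i|)$ incidences with $E_i$, and
\begin{equation}\label{goal}
\sum_{\theta\in\Theta}\lambda_\theta(E_i,\LL_i)^2\lesssim M|E_i| .
\end{equation}
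Then $O(M(qM)^3)$ collisions have direction in $\Theta$.
\end{lemma}

\begin{proof}
Let $\nu$ be the number of collisions. Applying Cauchy--Schwarz over the values of $\varphi$ and then over $(x_2,x_3)$ gives
\[
|\mathcal G|^2\le|\varphi(E_1+E_2+E_3)|\,(qM)^2(|\mathcal G|+\nu).
\]
This proves (1).

For (2), note that a line meets a level set $\varphi=t\ne0$ in at most two points. So a triple and a direction $\theta$ determine at most one collision. We may therefore discard the collisions for which the line through $x_1$ in direction $\theta$ is not in $\LL_1$, or the line through $x_i$ in direction $\theta^\perp$ is not in $\LL_i$ for $i=2$ or $3$.

In a collision, $x_1+x_1'+2x_2+2x_3$ is orthogonal to $\theta$. There are at most $qM\lambda_\theta(E_1,\LL_1)$ choices of $(x_1,x_1')$, and each confines $x_2+x_3$ to one line of direction $\theta^\perp$. By Cauchy--Schwarz this leaves at most $qM(\lambda_{\theta^\perp}(E_2,\LL_2)\lambda_{\theta^\perp}(E_3,\LL_3))^{1/2}$ choices of $(x_2,x_3)$. Sum over $\theta$ and use \eqref{goal}.
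\end{proof}

\section{Results on configurations with many incidences}\label{S3}

\subsection{The auxiliary polynomial}
Lines in this section are nonvertical. For $H\in\F_q[x,y,z]$, we write $\deg H$ for the degree in $(x,y)$. We say that $H$ \emph{contains} the line $y=\theta x+c$ if $H(x,\theta x+c,\theta)$ is the zero polynomial. For $v\in\F_q^2$, let $o_v(H)$ be the order at $t=0$ of $H(v+t(1,z),z)\in\F_q[z][t]$.

The coefficient of $t^i$ in this polynomial has degree at most $\deg_zH+i$. Hence, if $H$ contains $r_v(H)$ lines through $v$, then
\begin{equation}\label{order}
o_v(H)\ge r_v(H)-\deg_zH .
\end{equation}
If $G$ is irreducible, $\deg G\ge1$ and $G\nmid H$, then B\'ezout's theorem over $\F_q(z)$ gives
\begin{equation}\label{bez}
\sum_v\min(o_v(G),o_v(H))\le\deg G\deg H .
\end{equation}
The inequality \eqref{order} and the following lemma are due to Lewko \cite{Le}.

\begin{lemma}\label{interp}
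Given a family $\LL$ of lines and $\varrho>0$, there is a nonzero squarefree $F$ which contains every line of $\LL$ and has $\deg F\le4|\LL|/\varrho$ and $\deg_zF\le\varrho/2$.
\end{lemma}

\begin{proof}
With $j=\lfloor4|\LL|/\varrho\rfloor$, there are more than $(j+1)(j+2)\varrho/4$ coefficients and at most $(j+1)|\LL|$ linear conditions. Take a nonzero solution and remove repeated factors.
\end{proof}

Suppose now that each point of a set $P\subset\F_q^2$ lies on at least $\varrho$ lines of $\LL$. Let $a_0\ge4|\LL|/\varrho$, and put
\[
R=\varrho|P|/a_0^2 .
\]
Roughly, $R$ is the factor by which the Szemer\'edi--Trotter bound fails. We assume that $R,\varrho\ge C_0$, where $C_0$ is a large absolute constant.

\begin{lemma}\label{factor}
The polynomial $F$ has an irreducible factor $G$, with $a=\deg G\ge1$ and $b=\deg_zG$, which contains at least $b+\varrho/4$ lines of $\LL$ through each point of a set $P_1\subset P$ with $|P_1|\ge a|P|/(2a_0)$. In particular $o_v(G)\ge\varrho/4$ on $P_1$, and $a^2/|P_1|\le2\varrho/R$.
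\end{lemma}

\begin{proof}
Here $r_v$ counts only lines of $\LL$. For $v\in P$, the sum of $r_v(H)-\deg_zH$ over the irreducible factors $H$ of $F$ is at least $\varrho/2$. Factors in $\F_q[z]$ contribute at most $0$.

Among the other factors, let $G_v$ maximize $o_v$. Applying \eqref{bez} to all pairs gives $\sum_v\sum_{H\ne G_v}o_v(H)\le a_0^2$. So the inner sum is at most $\varrho/4$ for half of the points $v\in P$. For these points, \eqref{order} gives $r_v(G_v)-\deg_zG_v\ge\varrho/4$. Since the degrees of the factors sum to at most $a_0$, one factor $G$ equals $G_v$ for at least $|P|\deg G/(2a_0)$ of them.
\end{proof}

\subsection{Inseparability and sublines}
We keep this notation, and assume also that $2a_0<|P|$ and $a_0<q$. Put $w=y-zx$, which is constant along $v+t(1,z)$. If $G$ lay in $\F_q[w,z]$, it would be divisible by $w-w(v)$ for each $v\in P_1$. This is impossible because $|P_1|\ge2$. So there is a largest power $Q\le a$ of $p$ such that
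\[
G\in\mathcal R:=\F_q[x^Q,w,z].
\]
The derivative $G'\in\mathcal R$ of $G$ with respect to $x^Q$ is nonzero and has degree less than $a$.

We say that $H$ \emph{vanishes at} $v$ if $H(v,z)=0$ in $\F_q[z]$. For $H\in\mathcal R$ this forces $o_v(H)\ge Q$. Thus \eqref{bez} gives:
\begin{equation}\label{bezQ}
\text{if }H\in\mathcal R\text{ and }G\nmid H,\text{ then }H\text{ vanishes on at most }\frac{a\deg H}Q\text{ points of }P_1 .
\end{equation}

\begin{lemma}\label{sizes}
We have $\varrho/8\le Q\le2qa_0/|P|$ and $b\le6a^2/|P_1|\le12\varrho/R$.
\end{lemma}

\begin{proof}
Since $o_v(G')\ge o_v(G)-Q$, \eqref{bez} gives $|P_1|(\varrho/4-Q)\le a^2$. Hence $Q\ge\varrho/8$. The irreducible polynomial $y^q-y-z(x^q-x)$ lies in $\mathcal R$, has degree $q>a$, and vanishes at every point. So \eqref{bezQ} gives $Q\le aq/|P_1|\le 2qa_0/|P|$.

Let $j=\lfloor2a^2/|P_1|\rfloor+1$, so that $j\le\varrho/4$. Impose the conditions $o_v(H)\ge j$, $v\in P_1$, on the polynomials $H\in\F_q(z)[x,y]$ of degree at most $2a$. This is a linear system in $m=\binom{2a+2}2$ unknowns, whose entries have degree at most $j-1$ in $z$. By \eqref{bez}, its solutions are exactly the multiples of $G$. So its rank is $m-\binom{a+2}2\le3m/4$.

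Keep a maximal independent set of equations, and seek $H\in\F_q[x,y,z]$ with $\deg_zH\le3(j-1)$. Over $\F_q$ there are $m(3j-2)$ unknowns and at most $\frac34m(4j-3)$ equations, so a nonzero solution exists. It is a multiple of $G$, whence $b\le3(j-1)$.
\end{proof}

Put $X=x^Q$ and $Y=y^Q$. Since $w^Q=Y-z^QX$, each $H\in\mathcal R$ has a unique \emph{normal form} $\sum_{i<Q}w^iH_i(X,Y,z)$. We regard it as a polynomial in four independent variables, and letter subscripts denote its partial derivatives. For example, $G'=G_X+z^QG_Y$.

In the basis $\{x^iy^j:i,j<Q\}$ over $\F_q[X,Y,z]$, the coefficient of $x^i$ in $H$ is $(-z)^iH_i$. Therefore the normal form has total degree at most $\deg_zH$ in $(w,z)$, and $i+Q\deg_{X,Y}H_i\le\deg H$.

Let $\F_r=\F_Q\cap\F_q$. A \emph{subline} is an image of $\mathbb P^1(\F_r)$ under $\mathrm{PGL}_2(\F_q)$. Three distinct points lie in exactly one subline.

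\begin{lemma}\label{subline}
Suppose that $\varrho\le R^2/C_0$. For at least half of the points $v\in P_1$, the polynomial $G$ contains at least $\varrho/4$ lines of $\LL$ through $v$ whose slopes lie in one subline. In particular $r+1\ge\varrho/4$.
\end{lemma}

\begin{proof}
Lemma \ref{sizes} gives $b(b+1)<Q$ and $(b+1)a^2<Q|P_1|$. Differentiating $G(v,z)=0$ shows that $G_z=x(v)G_w$ at each $v\in P_1$. If $G_w$ were zero, then $G_z$ would vanish on $P_1$. By \eqref{bezQ} and its degree in $z$, it would also be zero, and $G$ would be a $p$th power. Thus $G_w\ne0$, and $G\nmid G_w$.

For $1\le j\le b$, let $K_j$ be the coefficient of $t^j$ in
\[
G(X,Y,w-tG_z,z+tG_w).
\]
At $v\in P_1$, this substitution moves $(w,z)$ along the line $w=y(v)-zx(v)$, on which $G$ is zero. Hence $K_j$ vanishes on $P_1$. As $\deg K_j\le(b+1)a$, \eqref{bezQ} shows that $G\mid K_j$. The quotient lies in $\mathcal R$ and has degree at most $b^2$ in $z$. Since $b(b+1)<Q$, uniqueness of normal forms shows that $G\mid K_j$ also as polynomials in four variables.

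Discard the points where $G_w$ or $G'$ vanishes. There are at most $2a^2/Q\le|P_1|/2$ of them. For a remaining $v$, choose $z_0\in\overline\F_q$ with $G_w(v,z_0)\ne0$. Solve $G=0$ for $w=\psi(X,Y,z)$ as a formal power series at $(X(v),Y(v),z_0)$.

The divisibility just proved gives $G(X,Y,\psi+t\psi_z,z+t)=0$. By uniqueness of the solution, $\psi(X,Y,z+t)=\psi+t\psi_z$. So $\psi$ has degree at most one in $z$, and so do $\psi_X=-G_X/G_w$ and $\psi_Y=-G_Y/G_w$. It follows that
\[
0\ne G'(v,z)=G_w(v,z)\big(L_1(z)+z^QL_2(z)\big),\qquad\deg_z L_i\le1 .
\]
The slope of any line through $v$ contained in $G$ is a root of $G'(v,z)$. Hence at least $\varrho/4$ of these slopes are roots of $L_1+z^QL_2$.

If $L_1,L_2$ were linearly dependent, there would be at most two roots. So $\theta\mapsto\theta^Q$ agrees with a M\"obius transformation on these slopes. Their cross-ratios therefore lie in $\F_Q\cap\F_q$.
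\end{proof}

\begin{lemma}\label{cubic}
Suppose that $Q=r$, $a<r^2$, $\varrho R\ge C_0r$ and $|P|\ge C_0ra_0$. Fix a subline. Then at most $a^2/r$ points $v\in P_1$ lie on at least $\varrho/4$ lines that are contained in $G$ and have slopes in that subline.
\end{lemma}

\begin{proof}
Make a linear change of coordinates, with the corresponding fractional linear substitution in $z$, so that the subline is $\mathbb P^1(\F_r)$. This preserves $a$, $b$ and $Q$. It leaves at least $\varrho/5$ slopes in $\F_r$ at each point in question.

Put $w_1=Y-zX$. Let $m<r$ be the degree of the normal form of $G$ in $(X,Y)$. If this form lies in $\F_q[w_1,w,z]$, then its coefficient of $X^m$ is a nonzero multiple of $z^m$, so $m\le b$. Then $a\le rm+b\le2rb\le12ra^2/|P_1|$, which contradicts $|P|\ge C_0ra_0$.

So there is a largest power $Q'\le m$ of $p$ such that the form lies in $\F_q[X^{Q'},w_1,w,z]$. Write it as
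\[
\sum_{j<Q'}w_1^jG_j(X^{Q'},Y^{Q'},w,z).
\]
As before, each summand has degree at most $b$ in $(w,z)$. Differentiate with respect to $X^{Q'}$, keeping $w_1,w,z$ fixed. The result is a nonzero normal form $H=H_1+z^{Q'}H_2$, where $\deg H<a$ and $H_1,H_2$ have degree at most $b$ in $(w,z)$. By \eqref{bezQ}, it suffices to show that $H$ vanishes at each point $v$ in question.

Put $h_i(z)=H_i(v,z)$. Both $w$ and $w_1$ are constant on a line of slope $\theta\in\F_r$. Hence $h_1(\theta)+\theta^{Q'}h_2(\theta)=0$ for at least $\varrho/5$ elements $\theta\in\F_r$. If $Q'\le\varrho/10$, counting roots gives $h_1+z^{Q'}h_2=0$.

Otherwise put $s=r/Q'$, so that $p\le s<10r/\varrho$. The same elements $\theta$ are roots of $h_1^s+zh_2^s$, whose degree is at most $120r/R+1<\varrho/5$. This polynomial is therefore zero. Since $p\mid s$, it follows that $h_1=h_2=0$.
\end{proof}

\subsection{Additive subgroups}
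Let $\ell_\theta$ be the line through the origin with slope $\theta$, and let $\pi_\theta(x,y)=y-\theta x$. For an additive subgroup $\Gamma\subset\F_q^2$, put
\[
U_\theta=\{u:(u,\theta u)\in\Gamma\},\qquad A_\theta=\pi_\theta\Gamma,\qquad T_\theta=\{t\in\F_q:tU_\theta\subset A_\theta\}.
\]
Thus $|U_\theta||A_\theta|=|\Gamma|$.

Suppose that $\Gamma$ is an $\F_r$-subspace and that $h=[\F_q:\F_r]$. The condition that $\pi_\theta|_\Gamma$ has rank at most $j$ is given by minors, which have degree at most $h$ in the $\F_r$-coordinates of $\theta$. At a point of rank exactly $j$, the kernel of their Jacobian matrix is $T_\theta$. So Proposition \ref{count} gives, for each $u$,
\begin{equation}\label{regular}
\#\{\theta:|U_\theta|=u,\ |T_\theta|\le r|A_\theta|/|U_\theta|\}\le h^h\,r|\Gamma|/u^2 .
\end{equation}
For $r=p$ the factor $h^h$ is too large. The next proof avoids it by finding equations of bounded degree.

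\begin{lemma}\label{linear}
Let $\sigma>0$ and $p\ge p_0(\sigma)$. Let $\Theta$ be a set of $N\ge2$ slopes with $|A_\theta|=p^\alpha$ and $|U_\theta|=p^{\alpha-\beta}>1$, and suppose that $N\ge q^\sigma p^\beta$. Then for at least half of the $\theta\in\Theta$ there is a subfield $\F_r$, with $r\ge q^{\sigma/2}$, such that $|T_\theta|\le rp^\beta$ and
\[
\pi_{\theta'}\big(\F_r\cdot(\Gamma\cap\ell_\theta)\big)\subset A_{\theta'}\qquad\text{for all }\theta'\in\Theta .
\]
\end{lemma}

\begin{proof}
We have $\beta\ge0$, since $(\theta-\theta')U_\theta\subset A_{\theta'}$. If $\alpha=n$, take $r=q$. Assume that $\alpha<n$, and put $\gamma=\sigma n/2$. We evaluate a function of $z_0,z_1,\dots$ at $\theta$ by setting $z_i=\theta^{p^i}$. Two facts will be used repeatedly.

(i) A nonzero polynomial in the $z_i$ with $i\le\beta+\gamma$, of degree at most two in each, vanishes at no more than $3p^{\beta+\gamma}\le3q^{-\sigma/2}N$ values of $\theta$. This follows from the uniqueness of base $p$ expansions.

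(ii) Call $\sum_se_su^{p^s}$ a \emph{relation} if it vanishes on $U_\theta$. The first and last indices $s$ of a nonzero relation differ by at least $\alpha-\beta$.

\smallskip
\emph{Step 1: equations for $\Theta$.} Let $W$ be the $\F_q$-space of polynomials $\sum_{s\le\alpha}(c_sx^{p^s}+d_sy^{p^s})$ that vanish on $\Gamma$. Since $|\Gamma|=p^{2\alpha-\beta}$, we have $\dim W\ge\beta+2$. Let $\Pi_\theta(u)=\prod_{c\in A_\theta}(u-c)$, an additive polynomial.

By (ii), an element of $W$ with $c_s+\theta^{p^s}d_s=0$ for all $s\le\beta$ is zero on $\ell_\theta$. It is then a scalar multiple of $\Pi_\theta(y-\theta x)$. So $\dim W=\beta+2$, and these $\beta+1$ equations are independent.

Cramer's rule now gives polynomials $c_s,d_s$, multilinear in $z_0,\dots,z_\beta$, with $c_s+z_sd_s=0$ for $s\le\beta$, such that
\[
\Psi=\sum_{s\le\alpha}\big(c_s(z)x^{p^s}+d_s(z)y^{p^s}\big)
\]
vanishes on $\Gamma$ identically in $z$. At each $\theta\in\Theta$ it is a nonzero multiple of $\Pi_\theta(y-\theta x)$. We rescale so that $\Pi_\theta(u)=\sum_s d_s(\theta)u^{p^s}$.

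Let $S=\{s:d_s\ne0\}$, and put $f_s=-c_s/d_s$ for $s\in S$. By (i), we have $c_s=0$ for $s\notin S$, and $S$ has no element in $(\beta,\beta+\gamma]$. Also by (i), the set $\Theta_0\subset\Theta$ on which no $d_s$ with $s\in S$ vanishes has at least $3N/4$ elements. On $\Theta_0$ we have
\begin{equation}\label{system}
\theta^{p^s}=f_s(\theta)\qquad(s\in S).
\end{equation}

\smallskip
\emph{Step 2: each $f_s$ involves few variables.} Fix $\theta\in\Theta_0$. Differentiate $\Psi=\sum_{s\in S} d_s(y^{p^s}-f_sx^{p^s})$ with respect to $z_i$, and evaluate at $\theta$ on $\Gamma\cap\ell_\theta$. This shows that
\[
g_i(u)=\sum_{s\in S}d_s(\theta)\,\partial_if_s(\theta)\,u^{p^s}\qquad(0\le i\le\beta)
\]
is a relation. Its only possible term of index at most $\beta+\gamma$ is $d_i(\theta)u^{p^i}$. So $g_i=0$ for $i\notin S$, by (ii).

If $i$ and $i-j$ lie in $S\cap[0,\beta]$ and $0<j\le\gamma$, then a suitable combination $g_i-cg_{i-j}^{p^j}$ has all its indices in $(\beta+j,\alpha+j]$. It is zero by (ii), so the indices of $g_i$ lie in $S+j$.

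Let $S_0$ be the set of $s\in S$ for which $S\cap[s-\gamma,s)$ is empty. Then $|S_0|\le1+2/\sigma$. We have shown that $\partial_if_s=0$ on $\Theta_0$ when $s\in S_0$ and $i\notin S_0$. By (i) this holds identically. Since $c_s$ and $d_s$ are multilinear, $f_s$ does not involve $z_i$.

If $s\in S\setminus S_0$, then $f_s(\theta)=f_{s-j}(\theta)^{p^j}$ on $\Theta_0$ for some $0<j\le\gamma$. By (i), $f_s$ is obtained from $f_{s-j}$ by raising the coefficients to the power $p^j$ and replacing each $z_i$ by $z_{i+j}$. By induction, every $f_s$ involves at most $|S_0|$ variables.

\smallskip
\emph{Step 3: the subfield.} Write the $f_s$ in lowest terms and clear denominators. Then \eqref{system} becomes a system of degree at most $2+2/\sigma$ in the $n$ coordinates of $\theta$ over $\F_p$. If $t$ is in the kernel of its Jacobian matrix at $\theta\in\Theta_0$, then $t^{p^s}=\sum_i\partial_if_s(\theta)t^{p^i}$ for $s\in S$. Hence $\Pi_\theta(tu)=\sum_it^{p^i}g_i(u)=0$ on $U_\theta$, and so $t\in T_\theta$.

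For $p\ge p_0(\sigma)$ we have $(2+2/\sigma)^n\le q^{\sigma/2}/4$. By Proposition \ref{count}, at least $N/2$ slopes $\theta\in\Theta_0$ satisfy $|T_\theta|\ge q^{\sigma/2}p^\beta$. Fix one of them. Proposition \ref{kneser} gives a field $\F_r$ with $\F_rT_\theta U_\theta\subset A_\theta$ and $|T_\theta|\le rp^\beta$. In particular $r\ge q^{\sigma/2}$.

The relations $\Pi_\theta(tu)$, $t\in T_\theta$, vanish on $\F_rU_\theta$. Since $|T_\theta|>p^\beta$, the vectors $(t^{p^s})_{s\le\beta}$ span $\F_q^{\beta+1}$. By (ii), a relation with indices in $S$ is determined by its coefficients of index at most $\beta$. So the relations $\Pi_\theta(tu)$ span all relations with indices in $S$. In particular, the relation $\Pi_{\theta'}((\theta-\theta')u)$ vanishes on $\F_rU_\theta$. This is the required inclusion.
\end{proof}

\subsection{Sets of small doubling}\label{small}
Let $\delta>0$ be a small absolute constant, and let $p\ge p_0(\eps)$. Suppose that $\E\subset\F_q^2$ satisfies
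\begin{equation}\label{doubling}
|\E|=qM,\qquad M\ge q^\eps,\qquad|\E+\E|\le M^\delta|\E| .
\end{equation}
We write $X\preceq Y$ if $X\le M^{C\delta}Y$ with $C$ absolute. This absorbs powers of $\log q$ and constants depending on $\eps$.

Fix $e\in\F_q^2$, and put $\E_0=\E\cup\{0,e\}$ and $D=8\E_0-8\E_0$. The Pl\"unnecke--Ruzsa inequality \cite{TV} gives $|4D|\preceq|\E|$.

\begin{lemma}\label{structure}
Let $\Theta$ be a set of $N\ge M^{1/2}$ slopes with $\lambda\le|D\cap\ell_\theta|<2\lambda$, and suppose that $N\lambda^2\ge M^{1/2}|\E|$. Then there are a subfield $\F_r$ with $r\succeq M^{1/2}$, an $\F_r$-subspace $\Gamma$, and a set $\Theta'\subset\Theta$ with $|\Theta'|\gtrsim N/n^2$, such that $|U_\theta|$ is constant on $\Theta'$ and the following hold for $\theta\in\Theta'$.

(a) $D\cap\ell_\theta\subset\Gamma$.

(b) $|T_\theta|\le r|A_\theta|/|U_\theta|$.

(c) $\lambda\preceq|2D\cap\Gamma|/|A_\theta|$.

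(d) A proper subgroup of $\Gamma$ contains $\Gamma\cap\ell_{\theta'}$ for $\preceq|A_\theta|/|U_\theta|$ slopes $\theta'\in\Theta'$.
\end{lemma}

\begin{proof}
Let $\LL$ consist of the lines that meet $2D$ and have slope in $\Theta$. Each contains at least $\lambda$ points of $3D$. So Lemmas \ref{interp} and \ref{factor} apply with
\[
P=D,\qquad\varrho=N,\qquad a_0=4|3D|/\lambda,\qquad R\succeq M^{1/2}.
\]
We have $o_v(F)\ge N/2$ on $2D$. For $c\in D$, the translate $F(\cdot+c)$ therefore has order at least $N/2$ on $P_1$. Since $|P_1|N/4>aa_0$, \eqref{bez} shows that $G(\cdot-c)$ divides $F$.

Let $\Gamma$ be the group of translations in $\F_q^2$ that fix $G$, and let $J$ be the number of its cosets that meet $D$. Translates of $G$ by different cosets are not proportional, so $Ja\le a_0$. Put $b_0=a^2/|\Gamma|$. Since $|D|\le J|\Gamma|$, we have $Jb_0\le N/R$.

Fix $v\in P_1$. Let $\Theta_1\subset\Theta$ be the set of slopes of the lines of $\LL$ through $v$ that are contained in $G$. Then $|\Theta_1|\ge N/4$. For $\theta\in\Theta_1$, the nonzero polynomial $G(x,y,\theta)$ vanishes on every line of slope $\theta$ that meets $v+\Gamma$. Hence $|A_\theta|\le a$. Also, $G$ has order at least $N/4$ on $v+\Gamma$. We make two claims.

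\smallskip
(I) \emph{A proper subgroup $\Gamma_1\subset\Gamma$ contains $\Gamma\cap\ell_\theta$ for at most $16b_0$ slopes $\theta\in\Theta_1$.}

Let there be $N_1$ such slopes, and let $m\ge p\ge5$ be the index of $\Gamma_1$. For these slopes $|\pi_\theta\Gamma_1|\le a/m$. Lemma \ref{interp} gives a nonzero polynomial of degree at most $4a/m<a$ with order at least $N_1/2$ on $v+\Gamma_1$. By \eqref{bez}, $|\Gamma_1|N_1/4\le4a^2/m$.

\smallskip
(II) \emph{If $c\notin\Gamma$, then $\pi_\theta c\in A_\theta$ for at most $16b_0$ slopes $\theta\in\Theta_1$.}

Let there be $N_1$ such slopes. Lemma \ref{interp} gives a nonzero polynomial of degree at most $4a$ with order at least $N_1/2$ on $v+\Gamma+\F_pc$. One of the $p\ge5$ translates $G(\cdot-jc)$ does not divide it. By \eqref{bez}, $|\Gamma|N_1/4\le4a^2$.

\smallskip
Apply (II) to the cosets that meet $D$. It shows that (a) fails for at most $16Jb_0\le16N/R$ slopes in $\Theta_1$. Among the others, choose a set $\Theta_2$ of $\gtrsim N/n$ slopes on which $|U_\theta|$ is constant.

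On $\Theta_2$ we have $|U_\theta|\ge\lambda>1$ and $|A_\theta|/|U_\theta|\le b_0\le N/R$. So Lemma \ref{linear} applies with $\sigma=\eps/3$. Let $\Theta'$ be a set of $\gtrsim N/n^2$ slopes for which it gives the same field $\F_r$. Then (b) holds.

By (II), we have $\F_r\cdot(\Gamma\cap\ell_\theta)\subset\Gamma$ for $\theta\in\Theta'$. By (I), the largest $\F_r$-subspace of $\Gamma$ is then $\Gamma$ itself. Since $[\F_q:\F_r]\le6/\eps$, \eqref{regular} gives $|\Theta'|\lesssim rb_0\le rN/R$. Hence $r\succeq M^{1/2}$.

Part (c) follows from $|D|\le J|2D\cap\Gamma|$ and $J|A_\theta|\le a_0$. Finally,
\[
J|A_\theta|\ge|\pi_\theta\E|\ge|\E|/(2\lambda)\succeq a_0\ge Ja .
\]
Thus $b_0\preceq|A_\theta|/|U_\theta|$, and (d) follows from (I).
\end{proof}

\section{Proofs of the main theorems}\label{S4}

\subsection{Proof of Theorem \ref{A}}
Fix $x_0\in E$. Apply Lemma \ref{extract} to subsets of $E$, $E$ and $E+(k-3)x_0$, and use \eqref{plane}. After passing to subsets and adjusting $\eps$, it suffices to prove that $|\varphi(E_1+E_2+E_3)|\gtrsim q$ for planar sets of size $qM$. Here $M\ge q^{1/4+\eps}$ in case (1), and $M\ge\log q$ in case (2).

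The zero set of $\varphi$ has at most $2q$ points. So we may let $\mathcal G$ consist of all triples with $\varphi(x_1+x_2+x_3)\ne0$. It remains to check the hypothesis of Lemma \ref{coll}(2), for all directions and for any planar set $E$ of size $qM$.

Let $\LL$ consist of the nonvertical lines with at most $2|E|^{1/2}$ points of $E$. The other lines have $O(|E|)$ incidences with $E$, because two lines share at most one point. The quantity $\lambda_\theta$ is additive in the family of lines, so we may split $\LL$ and use the triangle inequality in $\ell^2$. The lines with at most $16M$ points have $\sum_\theta\lambda_\theta^2\lesssim qM^2=M|E|$. Divide the rest into dyadic classes
\[
\lambda<|E\cap\ell|\le2\lambda,\qquad16M\le\lambda\le2|E|^{1/2}.
\]

\smallskip
\emph{Prime fields.} By \cite[Theorem 1]{Le}, $m$ points and $l$ lines have at most $3(ml)^{2/3}+m+l+2ml/p$ incidences. So each class contains $O(|E|^2/\lambda^3)$ lines. By Cauchy--Schwarz, the classes together satisfy
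\[
\sum_\theta\lambda_\theta^2\le|E|^{-1}\sum_\ell|E\cap\ell|^3\lesssim|E|\log q .
\]
This proves (2).

\smallskip
\emph{Arbitrary fields.} Write $\lessapprox$ for an inequality up to a power of $\log q$. Split each class further according to dyadic $\eta\le1$, so that in each direction that occurs the lines have between $\eta|E|$ and $2\eta|E|$ incidences. If a piece has $N$ directions, then its number $I$ of incidences is comparable to $N\eta|E|$, and $\sum_\theta\lambda_\theta^2\lesssim N\eta^2\lambda^2$.

There are $O(\log^2q)$ pieces, so we need only consider those with
\begin{equation}\label{bad}
N\eta^2\lambda^2\ge M|E|/\log^4q .
\end{equation}
We claim that for such a piece
\begin{equation}\label{claim}
q=r^3\text{ for a subfield }\F_r,\qquad N\eta\lesssim r,\qquad\lambda\le16|E|/r^2 .
\end{equation}
Given the claim, the piece has $\ell^2$ norm $O(\sqrt{r\eta}\,\lambda)$. Summing over dyadic $\eta$ and $\lambda$ gives $O(|E|/r^{3/2})$. The square of this is $O(M|E|)$, as required.

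To prove the claim, choose $\varrho\ge I/(2|E|)$ such that the set $P$ of points lying on between $\varrho$ and $2\varrho$ lines of the piece has $\varrho|P|\gtrapprox I$. The piece has at most $I/\lambda$ lines, so we may take $a_0=4I/(\lambda\varrho)$. Then $a_0\le8|E|/\lambda<q$ and $a_0\lessapprox|P|/\lambda$. By \eqref{bad},
\[
R\gtrapprox I\lambda^2/|E|^2\gtrapprox M/\eta,\qquad\varrho\gtrsim N\eta\gtrapprox M/\eta .
\]
Lemma \ref{sizes} now gives $N\eta\lesssim\varrho\lesssim Q\lessapprox q/\lambda$. Combining this with \eqref{bad}, we find that
\[
\lambda\gtrapprox M^2,\qquad Q\lessapprox q/M^2\le q^{1/2-2\eps}.
\]
Since $R^2\gtrapprox q^{1/2+2\eps}$, Lemma \ref{subline} applies. It gives $r\gtrsim\varrho\gtrapprox M$. Thus $q^{1/4}<r\le Q<q^{1/2}$, and both $q$ and $Q$ are powers of $r$. This forces $q=r^3$ and $Q=r$. Consequently $N\eta\lesssim\varrho\lesssim r$ and $\eta\gtrapprox M/r$.

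Suppose finally that $\lambda>16|E|/r^2$. Then $a\le a_0<r^2$. Both $\varrho R$ and $|P|/a_0$ are $\gtrapprox M^2$, so Lemma \ref{cubic} applies. Counting triples shows that $O((N/\varrho)^3)=O(\eta^{-3})$ sublines contain at least $\varrho/4$ of the $N$ directions. Lemmas \ref{subline} and \ref{cubic} therefore give
\[
|P_1|\lesssim\eta^{-3}a^2/r\lesssim\eta^{-3}|P_1|/R .
\]
But $\eta^3R\gtrapprox\eta^2M\gtrapprox M^3/r^2\ge q^{1/12}$. This contradiction proves \eqref{claim}, and hence (1). \qed

\subsection{Proof of Theorem \ref{B}}
Apply Lemma \ref{extract} to three copies of a subset of $E$. Let $B$ be the image of $3E\cap V^\perp$ in $V^\perp/V$. By \eqref{plane}, $|B|\gtrsim q^{1+\eps}$.

Put $M_i=|2^iB|/q$. Since $M_i\le q$, we have $M_{i+1}\le M_i^{1+\delta}$ for some $i$ with $2^i\le\eps^{-O(1)}$, where the exponent is absolute. Then $\E=2^iB$ satisfies \eqref{doubling}, with $\eps/2$ in place of $\eps$.

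The set $E$ meets more than half of the cosets of $V^\perp$. So $(k-9\cdot2^i)E$ meets $V^\perp$ as soon as $k\ge9\cdot2^i+2$. Hence $\Delta_k(E)$ contains $\varphi(\E+\E+(\E+e))$ for some $e$. We apply Lemma \ref{coll} to these three sets, using the notation of Section \ref{small}. Let
\[
\lambda_\theta=|\E|^{-1}\#\{(x,x')\in\E^2:x-x'\in\ell_\theta\}\le|D\cap\ell_\theta| .
\]

For each dyadic $\lambda$, apply Lemma \ref{structure} repeatedly, removing $\Theta'$ each time, until one of its hypotheses fails. This produces $\preceq1$ classes $\Theta'$, each with its pair $(r,\Gamma)$.

The slopes that remain are of two kinds. There are $O(M^{1/2}\log q)$ slopes left because $N<M^{1/2}$. We exclude from the families $\LL_i$ all lines with these slopes, together with the vertical lines. The other remaining slopes have $\sum\lambda_\theta^2\lesssim M^{1/2}|\E|\log q$.

\smallskip
\emph{Classes with $|\Gamma|>q$.} Here $|\Gamma|\ge qr$, because $|\Gamma|$ and $q$ are powers of $r$. By (b), (c) and \eqref{regular},
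\[
\sum_{\theta\in\Theta'}\lambda_\theta^2\preceq r|2D\cap\Gamma|^2/|\Gamma| .
\]
So we need only consider the classes for which the right side exceeds $M^{3/4}|\E|$. For these, $|2D\cap\Gamma|>M^{-1/8}|\E|$ and $|\Gamma|\preceq qrM^{1/4}$. As $r\succeq M^{1/2}$, it follows that $|\Gamma|=qr$.

Two different such subspaces $\Gamma,\Gamma'$ with the same $r$ would satisfy
\[
q\ge|\Gamma\cap\Gamma'|\ge|2D\cap\Gamma|\,|2D\cap\Gamma'|/|4D|\succeq M^{3/4}q,
\]
which is impossible. Since $[\F_q:\F_r]=O(1)$, only $O(1)$ pairs $(r,\Gamma)$ occur. Fix one of them. For a character $\chi$ of $\Gamma$, put
\[
\omega(\chi)=|\E|^{-1}\sum_{x,x'\in\E,\ x-x'\in\Gamma}\chi(x-x').
\]
Then $0\le\omega(\chi)\le|\E|$ and $\sum_\chi\omega(\chi)=|\Gamma|$. By (a),
\[
\lambda_\theta=\frac1{|A_\theta|}\sum_{\chi=1\text{ on }\Gamma\cap\ell_\theta}\omega(\chi)=m_\theta+e_\theta,
\]
where $m_\theta\le|\E||U_\theta|/|\Gamma|$ is the term of the trivial character.

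There are $O(1)$ possible values of $|U_\theta|$. So (b) and \eqref{regular} give $\sum m_\theta^2\lesssim r|\E|^2/|\Gamma|=M|\E|$, where the sum runs over all classes belonging to $(r,\Gamma)$. Within one class, (d) applied to $\ker\chi$ gives $\sum e_\theta\preceq|A_\theta|$, while (c) gives $e_\theta\preceq|\E|/|A_\theta|$. Hence $\sum e_\theta^2\preceq|\E|$.

Let $\Theta_*$ consist of the slopes in the classes with $|\Gamma|\le q$, together with their orthogonal directions. We have verified the hypothesis of Lemma \ref{coll}(2) for the complement of $\Theta_*$.

\smallskip
\emph{Classes with $|\Gamma|\le q$.} Call $s\in\F_q^2$ \emph{admissible} if $\varphi(s)\ne0$ and $s$ is not orthogonal to any nonzero vector of any such $\Gamma$. Each $\Gamma$ meets at most $q/(r-1)$ lines through the origin nontrivially. So the inadmissible points are covered by a set $\Xi$ of $\preceq qM^{-1/2}$ lines through the origin.

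By Cauchy--Schwarz, the proportion of triples with sum in $\ell_\theta$ is at most $\lambda_\theta/|\E|$. We also have $\lambda_\theta\ge M$ and $\sum_\theta(\lambda_\theta-M)\le q$, the sum being over all $q+1$ directions. The proportion of triples with inadmissible sum is therefore at most $|\Xi|/q+1/M<1/2$. Let $\mathcal G$ consist of the triples with admissible sum.

Consider a collision with sums $s,s'$ and direction $\theta\in\Theta_*$. Then $s-s'\in D\cap\ell_\theta$ and $s+s'\in D\cap\ell_{\theta^\perp}$. By (a), $s'\in\pm s+\Gamma$ for one of the subspaces with $|\Gamma|\le q$.

On such a coset, $\varphi(s')=\varphi(s)$ is a system of quadratic equations over $\F_r$ in $O(1)$ variables. The kernel of its Jacobian matrix at $s'$ consists of the vectors of $\Gamma$ orthogonal to $s'$. It is zero when $s'$ is admissible. So Proposition \ref{count} leaves $O(1)$ choices of $s'$ on each coset, and each triple takes part in $\preceq1$ collisions with direction in $\Theta_*$.

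Altogether there are $O(M|\E|^3)$ collisions. Lemma \ref{coll}(1) completes the proof. \qed

\end{document}
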